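\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title[Bulk universality for random Young tableaux]{Bulk universality for random Young tableaux\\ of arbitrary shape}
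\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniform random Young tableaux along any sequence of shapes with a limiting profile. No regularity of the profile and no bound on the rows or columns is assumed. We prove:
\begin{itemize}
\item local convergence to the bead process in the liquid region, and to the empty configuration in the frozen region, for standard as well as Poissonized tableaux;
\item local convergence around any deterministic box in the bulk, the limit being given by the Palm measure of the bead process;
\item a formula for the limiting surface, and a necessary and sufficient condition for its continuity.
\end{itemize}
This extends the theorems of Borga, Boutillier, F\'eray and M\'eliot, whose local limits concern Poissonized tableaux on dilations of one diagram, seen from a random box. It answers three of their open problems. In particular, their conjecture that smooth profiles give continuous surfaces holds exactly for those profiles which have no bounded facet.
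\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A uniform standard Young tableau of a given shape with $N$ boxes can be viewed as a random surface, and much is known about it on the macroscopic scale. Pittel and Romik \cite{PR} computed its limit for rectangles. For diagrams whose rows and columns are $O(\sqrt N)$, the existence of a limit goes back to Biane \cite{Bia98,Bia01}; see also \cite{MS,Sun}. Global Gaussian fluctuations were obtained by Raposo \cite{Rap}.

Less is known on the microscopic scale. Gorin and Rahman \cite{GR} showed that Poissonized tableaux are determinantal, and used this to describe staircase tableaux near their outer boundary (see also \cite{ADHV,GX}). Borga, Boutillier, F\'eray and M\'eliot \cite{BBFM} then proved that the local limit in the bulk is Boutillier's bead process \cite{Bou}. Their result has three restrictions. The shapes are dilations of one fixed diagram, the tableau is Poissonized, and the box from which it is observed depends on the tableau. In \cite[Section 1.8, problems (1)--(3)]{BBFM} they ask for these restrictions to be removed, and for a general criterion for the continuity of the limiting surface.

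This paper solves these problems. Informally, the results are as follows.
\begin{itemize}
\item The bead process is the bulk limit for every convergent sequence of shapes, with or without Poissonization (Theorem~\ref{thm:bead}). The underlying estimate is uniform over all diagrams of a given size (Theorem~\ref{thm:density}).
\item Around a deterministic box, the rescaled differences of entries converge to a random tableau indexed by $\Z^2$ whose law is invariant under re-rooting (Theorem~\ref{thm:box}).
\item The limiting surface is given by a single equation (Theorem~\ref{thm:height}). It is continuous if and only if one explicit inequality holds for each bounded facet of the profile (Theorem~\ref{thm:cont}).
\end{itemize}

\begin{remark}
Bulk universality at a fixed location is known for several related models, among them Gelfand--Tsetlin patterns, lozenge tilings and noncolliding walks \cite{Met,Pet,Gor,GP,Agg,Him}. Theorem~\ref{thm:box} is the counterpart of the results on eigenvalue gaps with a fixed index due to Tao \cite{Tao} and Erd\H os--Yau \cite{EY}, and is proved by a different method. Theorem~\ref{thm:height} is the least surprising of our results: its equation was predicted in \cite[Section 1.8]{BBFM}, and explicit formulas obtained by Prause through a variational method are reported in \cite[Remark 1]{BBFM}.
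\end{remark}

\subsection{Diagrams, tableaux and beads}
A Young diagram $\la$ is the set of boxes $(i,j)\in\Z_{\ge1}^2$ with $j\le\la_i$. In the Russian convention the box $(i,j)$ has \emph{position} $(j-i,i+j-1)$. The upper boundary of the diagram is then the graph of a $1$-Lipschitz function $\omega_\la$, which equals $|x|$ for large $|x|$.

Throughout, $\la_N$ is a diagram with $N$ boxes, $N$ runs through an infinite set of integers, and $n=\sqrt N$. Our only assumption is that
\begin{equation}\label{eq:assumption}
\omega_N(x):=\tfrac1n\,\omega_{\la_N}(nx)\longrightarrow\omega(x)\qquad\text{for all }x\in\R.
\end{equation}
The limit is $1$-Lipschitz and satisfies $\int(\omega(x)-|x|)\,dx\le2$. Since $0\le\omega_N(x)-|x|\le2\min(1,1/|x|)$, every sequence of diagrams has a subsequence satisfying \eqref{eq:assumption}.

Let $S_N:\la_N\to\{1,\dots,N\}$ be a uniform standard tableau. Let $T_N$ be a uniform \emph{Poissonized} tableau, that is, a uniform point in the polytope of maps $\la_N\to[0,1]$ that increase along rows and columns. We write $\Theta_N$ for either $T_N$ or $S_N/N$. The box $(i,j)$ gives a \emph{bead} on the \emph{thread} $j-i$, at height $\Theta_N(i,j)$. The \emph{height function} $H_N(x,t)$ counts the beads of height at most $t$ on the thread $x$.

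\subsection{The limiting height function and its discontinuities}
Let $\HH$ be the open upper half-plane. The Cauchy transform of the transition measure of $\omega$ is
\[
G(z)=\frac1z\exp\int_\R\frac{\omega'(a)-\sgn a}{2(a-z)}\,da,\qquad z\in\HH.
\]
For $(x,t)\in\R\times(0,1)$, the \emph{critical equation} is
\begin{equation}\label{eq:critical}
U\,G(x+U)=1-t.
\end{equation}
We show in Section~\ref{sec:critical} that it has at most one solution in $\HH$.

\begin{definition}
The \emph{liquid region} $L$ is the set of $(x,t)\in\R\times(0,1)$ for which \eqref{eq:critical} has a solution $U_c(x,t)\in\HH$. On $L$ we put
\[
Z(x,t)=\frac{U_c(x,t)}{1-t},\qquad\alpha(x,t)=\Im Z(x,t).
\]
The rest of $\R\times(0,1)$ is the \emph{frozen region}, where we put $\alpha=0$.
\end{definition}

\begin{theorem}\label{thm:height}
Assume \eqref{eq:assumption}. For both choices of $\Theta_N$, uniformly on $\R\times[0,1]$ and in probability,
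\[
\frac1nH_N(\lfloor nx\rfloor,t)\longrightarrow H^\infty(x,t):=\frac1\pi\int_0^t\alpha(x,s)\,ds.
\]
\end{theorem}

The \emph{limiting surface} is defined on $D=\{(x,y):|x|<y<\omega(x)\}$ by
\[
T^\infty(x,y)=\inf\{t:H^\infty(x,t)\ge\tfrac12(y-|x|)\}.
\]
A \emph{facet} is a maximal open interval on which $\omega$ is affine with slope $+1$ or $-1$. The \emph{foot} of a bounded facet is the endpoint at which $\omega$ is smaller. For $c\in\R$, let
\[
I_+(c)=\int_c^\infty\frac{1-\omega'(a)}{(a-c)^2}\,da,\qquad
I_-(c)=\int_{-\infty}^c\frac{1+\omega'(a)}{(a-c)^2}\,da.
\]
Both integrals take values in $[0,\infty]$.

\begin{theorem}\label{thm:cont}
The following are equivalent:
\begin{enumerate}
\item $T^\infty$ is continuous on $D$;
\item $I_+\ge I_-$ at the foot of every bounded facet of slope $+1$, and $I_-\ge I_+$ at the foot of every bounded facet of slope $-1$.
\end{enumerate}
\end{theorem}

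For dilations of a fixed diagram, each interior local minimum of $\omega$ is the foot of two bounded facets. The condition then reads $I_+=I_-$ at these minima, which is the system of equations in \cite[Theorem 8]{BBFM}. If instead $\omega$ is $C^1$, then $I_+<\infty=I_-$ at the foot of a bounded facet of slope $+1$, and symmetrically for slope $-1$. This gives the following.

\begin{corollary}
If $\omega$ has no bounded facet, then $T^\infty$ is continuous. If $\omega$ is $C^1$ and has a bounded facet, then $T^\infty$ is discontinuous.
\end{corollary}

A $C^\infty$ profile can have a bounded facet. The conjecture of \cite[Section 1.8]{BBFM} that smoothness implies continuity is therefore false as stated, and bounded facets are the only obstruction.

\subsection{Two examples}
Neither of the following profiles comes from dilating a diagram. For staircases, $\omega(x)=\max(|x|,\sqrt2)$ and $G(z)=(z^2-2)^{-1/2}$. Solving \eqref{eq:critical} gives
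\[
L=\{x^2<2t(2-t)\},\qquad Z=\frac{x(1-t)+\I\sqrt{2t(2-t)-x^2}}{t(2-t)}.
\]
For the Logan--Shepp--Vershik--Kerov curve we have $G+1/G=z$, and
\[
L=\{x^2<4t\},\qquad Z=\frac{x+\I\sqrt{4t-x^2}}{2t}.
\]

\subsection{Local limits}
\subsubsection{Around a fixed height}
For $Z\in\HH$, the \emph{bead process} $\cB_Z$ is the determinantal process on $\Z\times\R$ with kernel
\begin{equation}\label{eq:J}
J_Z\big((k_1,s_1),(k_2,s_2)\big)=\frac1{2\pi\I}\int_{\bar Z}^Zw^{k_2-k_1}e^{(s_1-s_2)w}\,dw.
\end{equation}
The path passes to the left of $0$ if $s_1\ge s_2$, and to the right otherwise. By \cite[Section 4.3]{BBFM}, this is the process of \cite{Bou} with intensity parameter $\Im Z$ and skewness $\Re Z/|Z|$. It is translation invariant, its beads on adjacent threads interlace, and each thread carries a sine process of density $\Im Z/\pi$.

\begin{theorem}[Bulk universality]\label{thm:bead}
Assume \eqref{eq:assumption}. Let $x_N\in\Z$ and $t_N$ satisfy $x_N/n\to x\in\R$ and $t_N\to t\in(0,1)$. For both choices of $\Theta_N$, the point process
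\[
\big\{\big(j-i-x_N,\ n(\Theta_N(i,j)-t_N)\big):(i,j)\in\la_N\big\}
\]
converges in distribution for the vague topology. The limit is $\cB_{Z(x,t)}$ if $(x,t)\in L$, and the empty configuration otherwise.
\end{theorem}

For Poissonized tableaux on dilated shapes, with $x_N=nx$ and $t_N=t$, this is \cite[Theorem 16]{BBFM}. The values $t=0,1$ have to be excluded. The box $(1,1)$ always gives a bead near $(0,0)$, and at $t=1$ staircases give the different process found in \cite{GR}.

The proof also yields an estimate for each individual diagram. For $x\in\Z$, let $A_x(\la)$ be the finite set consisting of the positive half-integers $a$ with $x+a\in\{\la_i-i+\frac12:i\ge1\}$, and of the negative half-integers $a$ with $x+a$ outside this set.

\begin{theorem}\label{thm:density}
For each $\eps>0$ there is a constant $C$ with the following property. Let $\la$ be any diagram with $N\ge1$ boxes, let $x$ be an integer with $|x|\le\sqrt N/\eps$, and let $t\in[\eps,1-\eps]$. Then the density $\rho_\la(x,t)$ of beads of the Poissonized tableau satisfies
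\[
\Big|\rho_\la(x,t)-\frac{\Im\zeta}{\pi(1-t)}\Big|\le CN^{3/8}.
\]
Here $\zeta$ is the unique solution in $\HH$ of $\sum_{a\in A_x(\la)}\frac{\sgn a}{a-\zeta}=-\log(1-t)$, and $\Im\zeta$ is read as $0$ if there is none.
\end{theorem}

In the liquid region the main term has order $N^{1/2}$.

\subsubsection{Around a fixed box}
Given a bead $b$ of $\cB_Z$, we label the beads by $\Z^2$ as follows. The bead $b$ has label $(0,0)$. If a bead has label $v$, the lowest higher bead on the next thread to the right has label $v+(0,1)$, and the lowest higher bead on the next thread to the left has label $v+(1,0)$. By interlacing, this is consistent and bijective. Let $\nabla_b(v)$ be the height of the bead labelled $v$ minus the height of $b$.

\begin{definition}
The \emph{Palm tableau} $\cT_Z$ is the random increasing map $\Z^2\to\R$ with law
\[
\E F(\cT_Z)=\frac\pi{\Im Z}\ \E\sum_{b\in\cB_Z\cap(\{0\}\times[0,1])}F(\nabla_b).
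\]
\end{definition}

We call $(x,y)\in D$ a \emph{bulk point} if $(x,T^\infty(x,y))\in L$. Almost every point of $D$ is a bulk point, because $H^\infty(x,\cdot)$ maps the frozen heights to a null set. In the two examples above, every point of $D$ is a bulk point.

\begin{theorem}[Local limit at a deterministic box]\label{thm:box}
Assume \eqref{eq:assumption}. Let $\Box_N\in\la_N$ be deterministic boxes whose positions, divided by $n$, converge to a bulk point $(x,y)$. Put $Z=Z(x,T^\infty(x,y))$. Then both arrays
\[
\Big(\frac{S_N(\Box_N+v)-S_N(\Box_N)}{\sqrt N}\Big)_{v\in\Z^2}
\quad\text{and}\quad
\Big(\sqrt N\,\big(T_N(\Box_N+v)-T_N(\Box_N)\big)\Big)_{v\in\Z^2}
\]
converge to $\cT_Z$ in the sense of finite-dimensional distributions.
\end{theorem}

The values of $\cT_Z$ are almost surely distinct, so the relative order of the entries in any window around $\Box_N$ converges too. For $v=(1,1)$, the limit is the GUE gap distribution with mean $\pi/\Im Z$. The tableau in \cite[Corollary 19]{BBFM} is instead rooted at the first bead above a given height, which amounts to biasing $\cT_Z$ by the gap $-\cT_Z(-1,-1)$.

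\subsection{Methods}
As in \cite{BBFM}, we start from a saddle point analysis of the Gorin--Rahman kernel. We work with the exact action of the finite diagram and factor its derivative as $R'g$, where $g$ maps $\HH$ to $\HH$ and $R$ depends only on one critical point. The level lines of $\Re R$ are then explicit descent contours for all diagrams at once, in the liquid and the frozen region alike.

In the bulk, Poissonization shifts the local picture by an independent Gaussian variable of order one. We remove this shift by deconvolution.

Theorem~\ref{thm:box} needs a separate argument, since the kernel does not record which box a bead comes from. Let $\sigma_N$ be the standard deviation of $nT_N(\Box_N)$. A Mermin--Wagner argument shows that $\sigma_N\to\infty$. A correlation inequality, combined with log-concavity, shows that moving $\Box_N$ by at most $\delta\sigma_N$ steps along its diagonal changes the local law by $O(\delta)$. We may thus average over many boxes, and the ergodic theorem identifies the average. The order of magnitude of $\sigma_N$ is never needed.

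\subsection{Remaining questions}
We do not treat skew shapes or the Airy and Pearcey limits expected on the boundary of $L$. We obtain no rate in Theorem~\ref{thm:box}, and we do not prove that the exponent $3/8$ is optimal.

\subsection{Outline}
Section~\ref{sec:prelim} collects facts on the kernel and the bead process. Section~\ref{sec:critical} constructs the critical point, and Section~\ref{sec:kernel} estimates the kernel and proves Theorem~\ref{thm:density}. Theorem~\ref{thm:bead} is proved in Section~\ref{sec:bead}, Theorems~\ref{thm:height} and~\ref{thm:cont} in Section~\ref{sec:surface}, and Theorem~\ref{thm:box} in Section~\ref{sec:box}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The correlation kernel}
By \cite[Theorem 1.5]{GR}, in the form given in \cite[Section 2.1]{BBFM}, the beads of a uniform Poissonized tableau of shape $\la$ are determinantal. Their kernel at $(x_1,t_1),(x_2,t_2)$ is
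\[
-\frac1{(2\pi\I)^2}\oint\!\!\oint\frac{F_\la(z)}{F_\la(w)}\frac{\Gamma(w-x_1+1)}{\Gamma(z-x_2+1)}\frac{(1-t_2)^{z-x_2}(1-t_1)^{x_1-1-w}}{z-w}\,dw\,dz,
\]
where $F_\la(u)=\Gamma(u+1)\prod_{i\ge1}\frac{u+i}{u-\la_i+i}$. The contours may be taken to be two large counterclockwise circles. The $w$-circle is the inner one if $t_1\ge t_2$, and the outer one otherwise.

Fix a thread $x$, write $A=A_x(\la)$, and define the rational functions
\[
\Phi(z)=\frac{F_\la(z+x-\frac12)}{\Gamma(z+\frac12)}=\prod_{a\in A}(z-a)^{-\sgn a},
\qquad q_k(z)=\frac{\Gamma(z+\frac12)}{\Gamma(z-k+\frac12)}.
\]
The zeros and poles of $q_k$ have modulus less than $|k|$, and $q_k(z)=z^k(1+O(1/z))$ at infinity.

We use the height variable $\tau=-\log(1-t)$, translate $z$ and $w$ by $x-\frac12$, and discard conjugation factors, which do not affect correlation functions. With respect to $d\tau$, the kernel at $(x+k_1,\tau_1),(x+k_2,\tau_2)$ becomes
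\begin{equation}\label{eq:K}
K(k_1,\tau_1;k_2,\tau_2)=-\frac1{(2\pi\I)^2}\oint\!\!\oint\frac{\Phi(z)q_{k_2}(z)}{\Phi(w)q_{k_1}(w)}\,\frac{e^{\tau_1w-\tau_2z}}{z-w}\,dw\,dz.
\end{equation}
We also use the standard fact that locally uniform convergence of kernels to a locally bounded kernel implies convergence in distribution of the determinantal processes \cite[Section 2.2]{BBFM}.

\subsection{Properties of the bead process}
\begin{lemma}\label{lem:beadfacts}
Each correlation function of $\cB_Z$ is bounded when restricted to finitely many threads, and $\cB_Z$ is mixing under vertical translations. For every $v\in\Z^2$, the array $\cT_Z(v+\cdot)-\cT_Z(v)$ has the law of $\cT_Z$.
\end{lemma}

\begin{proof}
In \eqref{eq:J}, take a path made of two horizontal segments and a vertical one. The latter lies on $\Re w=-|Z|-1$ if $s_1\ge s_2$, and on $\Re w=|Z|+1$ otherwise. This gives
\[
\big|e^{-(s_1-s_2)\Re Z}J_Z\big|\le\frac{C(Z,k_1-k_2)}{1+|s_1-s_2|}.
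\]
So the correlation functions are bounded, and they factorize when two groups of points are moved far apart vertically. By Hadamard's inequality, the factorization passes to the series expansions of Laplace functionals. This proves mixing.

The map sending $b$ to the bead labelled $v$ from $b$ is a bijection of the beads that commutes with translations. The last assertion is the mass transport principle for this map and the cells $\{k\}\times[j,j+1)$.
\end{proof}

\subsection{Coupling the two tableaux}
Let $u_{(1)}<\dots<u_{(N)}$ be the order statistics of $N$ independent uniform variables on $[0,1]$, independent of $S_N$. We may take $T_N=u_{(S_N)}$. Then
\begin{equation}\label{eq:coupling}
nT_N=S_N/n+e_N(S_N/N),\qquad\text{where }e_N(t)=n\big(u_{(\lceil Nt\rceil)}-t\big).
\end{equation}
The quantile process $e_N$ converges in distribution, for the uniform norm, to a Brownian bridge \cite[Chapter 3]{SW}.

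\section{The distinguished critical point of the action}\label{sec:critical}

The point constructed in the next lemma is the Denjoy--Wolff point of $z\mapsto z+\Psi(z)/\tau$. Such points are a familiar tool in free probability \cite{BB}, and the factorization is an instance of the one known for generalized Nevanlinna functions \cite{DLLS}. We give a direct proof.

\begin{lemma}\label{lem:zeta}
Let $\kappa$ be a finite positive measure on $\R$, let $x\in\R$ and $\tau>0$, and put $\Psi(z)=x-\tau z+\int\frac{\kappa(da)}{a-z}$. There is a unique $\zeta\in\HH\cup\R$ such that
\begin{equation}\label{eq:zeta}
\int\frac{\kappa(da)}{|a-\zeta|^2}\le\tau\qquad\text{and}\qquad\Psi(\zeta)=0.
\end{equation}
It has the following properties.
\begin{enumerate}
\item On $\HH$ we have $\Psi(z)=(z-\zeta)(z-\bar\zeta)g(z)$ with $g(z)=\int\frac{\mu(da)}{a-z}$. Here $\mu$ is a positive measure on $\R$ of mass $\tau$, and $\int|a-\zeta|^2\mu(da)=\kappa(\R)$. In particular, $\Psi$ has no zero in $\HH\setminus\{\zeta\}$.
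\item $|\zeta|\le|x|/\tau+\sqrt{\kappa(\R)/\tau}$.
\item $\zeta$ depends continuously on $(\kappa,x,\tau)$, for vague convergence of measures with bounded masses.
\end{enumerate}
\end{lemma}

\begin{proof}
For a zero $\zeta\in\HH$ of $\Psi$, taking imaginary parts shows that \eqref{eq:zeta} holds with equality. Now let $\zeta$ be any solution of \eqref{eq:zeta}, and put $\mu_0=|a-\zeta|^{-2}\kappa$. Then
\[
\frac{\Psi(z)}{z-\zeta}=-\tau+\int\frac{\kappa(da)}{(a-z)(a-\zeta)}=-\tau+\mu_0(\R)+(z-\bar\zeta)\int\frac{\mu_0(da)}{a-z}.
\]
This is (1) with $\mu=\mu_0+(\tau-\mu_0(\R))\delta_\zeta$; the atom is absent when $\zeta\notin\R$. Property (2) follows from $\tau\zeta-x=\int\kappa(da)/(a-\zeta)$ and the Cauchy--Schwarz inequality.

By (1), uniqueness could only fail with two real solutions $\zeta_1\ne\zeta_2$. The corresponding functions would satisfy $g_1/g_2=(z-\zeta_2)^2/(z-\zeta_1)^2$, which is negative on the half-circle joining $\zeta_1$ to $\zeta_2$. But a ratio of two points of $\HH$ is never negative.

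Suppose next that $\kappa$ consists of $d\ge1$ atoms. Then $\Psi$ has $d+1$ zeros, counted with multiplicity. If \eqref{eq:zeta} had no solution, they would all be real with $\Psi'>0$. There would then be at most one between two consecutive atoms, and none in the two unbounded intervals, since $\Psi(\mp\infty)=\pm\infty$. This allows only $d-1$ zeros. So a solution exists.

Finally, let $(\kappa_j,x_j,\tau_j)\to(\kappa,x,\tau)$ as in (3), with solutions $\zeta_j$. They are bounded by (2). Let $\zeta$ be a limit point. We have $\kappa_j\{|a-\zeta_j|\le\delta\}\le\tau_j\delta^2$, so $\kappa$ has no atom at $\zeta$, and the inequality in \eqref{eq:zeta} passes to the limit. The sets $\{|a-\zeta_j|\le\delta\}$ and $\{|a|\ge1/\delta\}$ contribute $O(\delta)$ to $\int\kappa_j(da)/(a-\zeta_j)$, uniformly in $j$, so the equation passes to the limit too. Approximation by finitely supported measures now gives existence, and uniqueness gives (3).
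\end{proof}

We apply the lemma first to the limiting profile. Put
\[
\nu_x(a)=\frac{1-\sgn(a)\,\omega'(x+a)}2\in[0,1],\qquad
\theta_x(U)=\int\frac{\sgn(a)\,\nu_x(a)}{a-U}\,da.
\]
Direct integration and integration by parts give
\begin{equation}\label{eq:moments}
\int\sgn(a)\nu_x(a)\,da=-x,\qquad\int|a|\nu_x(a)\,da=\frac12\int(\omega(a)-|a|)\,da+\frac{x^2}2.
\end{equation}
Hence, for $\kappa=|a|\nu_x(a)\,da$, we have $\Psi(U)=U(\theta_x(U)-\tau)$. The definition of $G$ gives
\begin{equation}\label{eq:Gtheta}
U\,G(x+U)=e^{-\theta_x(U)},
\end{equation}
and $|\Im\theta_x|<\pi$ on $\HH$. So the solutions of \eqref{eq:critical} in $\HH$ are the zeros of $\Psi$, where $\tau=-\log(1-t)$. We extend $U_c$ to the frozen region by setting $U_c(x,t)=\zeta\in\R$ there. By Lemma~\ref{lem:zeta}(3), $U_c$ and $\alpha$ are continuous on $\R\times(0,1)$, and $L$ is open.

For the profile $\omega_\la$ of a diagram with $N$ boxes and $x\in\Z$, the function $\nu_x$ is the indicator of the unit intervals centred on $A=A_x(\la)$. So \eqref{eq:moments} reads $\sum_A\sgn a=-x$ and $\sum_A|a|=N+x^2/2$. Let $\zeta_\la(x,t)$ be the point given by the lemma for $\kappa=\sum_A|a|\delta_a$. By \eqref{eq:zeta}, it is not in $A$. The \emph{action} $f(z)=\log\Phi(z)-\tau z$ satisfies
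\begin{equation}\label{eq:factor}
f'(z)=\sum_{a\in A}\frac{\sgn a}{a-z}-\tau=\frac{(z-\zeta)(z-\bar\zeta)}z\,g(z),\qquad\zeta=\zeta_\la(x,t).
\end{equation}

Under \eqref{eq:assumption}, $\omega_N'\to\omega'$ weakly-$*$ in $L^\infty$. If $x_N/n\to x$, the measures $n^{-2}\sum_{a\in A_{x_N}(\la_N)}|a|\delta_{a/n}$ therefore converge vaguely to $|a|\nu_x(a)\,da$, and their masses are bounded. By scaling and Lemma~\ref{lem:zeta}(3),
\begin{equation}\label{eq:zetaconv}
\tfrac1n\,\zeta_{\la_N}(x_N,t_N)\longrightarrow U_c(x,t)\qquad\text{whenever }x_N/n\to x,\ t_N\to t\in(0,1).
\end{equation}

\section{Uniform asymptotics for the kernel}\label{sec:kernel}

In this section $\la,x,t$ are as in Theorem~\ref{thm:density}. We write $\zeta=\zeta_\la(x,t)$, $m=\Re\zeta$ and $\varrho=|\zeta|$. Unless stated otherwise, the positive constants $c,C$ depend only on $\eps$. We have $\kappa(\R)\le Cn^2$ and, by Lemma~\ref{lem:zeta}(2), $\varrho\le Cn$.

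\subsection{The contours}
By \eqref{eq:factor}, $f'=R'g$ with $R(z)=z^2/2-2mz+\varrho^2\log z$. Write $z=X+\I Y$ and $r=|z|$. Then
\[
\Re\big(R(z)-R(\zeta)\big)=(X-m)^2-V(r),\qquad V(r)=\frac{r^2-\varrho^2}2-\varrho^2\log\frac r\varrho,
\]
where the logarithmic terms are omitted if $\varrho=0$. Let $h(r)=\sgn(r-\varrho)\sqrt{V(r)}$. This function is increasing, it is asymptotic to $r/\sqrt2$, and $h(0+)=-\infty$ if $\varrho>0$. Since $V(\varrho)=V'(\varrho)=0$ and $V''=1+\varrho^2/r^2$, we have
\begin{equation}\label{eq:h}
h(r)<r-\varrho\qquad\text{for }r\ne\varrho.
\end{equation}
Define
\[
\Omega_+=\{X>m+h(r)\},\qquad\Omega_-=\{X<m-h(r)\},\qquad\gamma_\pm=\{X=m\pm h(r)\},
\]
and orient $\gamma_\pm$ as the boundary of $\Omega_\pm$. The following facts are consequences of \eqref{eq:h} and the monotonicity of $h$.
\begin{itemize}
\item $\Omega_+$ contains $(0,\infty)\setminus\{\zeta\}$, and $\Omega_-$ contains $(-\infty,0)\setminus\{\zeta\}$.
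\item The part of $\gamma_\pm$ in $\HH\cup\R$ is a curve parametrized by $r\in[r_\pm,\infty)$, where $r_\pm\le\varrho$ solves $r+h(r)=\mp m$. It passes through $\zeta$ at $r=\varrho$, and lies in $\HH$ for $r\notin\{r_\pm,\varrho\}$.
\item We have $h(r_\pm)\ge-2\varrho$, and hence $r_\pm\ge c\varrho$ by scaling. So both domains contain the disc $\{|z|<c\varrho\}$.
\item The contours meet only at $\zeta$ and $\bar\zeta$. A point of $\gamma_\mp$ lies in $\Omega_\pm$ if and only if $r<\varrho$.
\end{itemize}
In particular, the upper half of each contour consists of at most two \emph{arcs} starting at $\zeta$. For a point $v$ on an arc, let $\ell(v)$ be the length of the arc between $\zeta$ and $v$.

\begin{lemma}\label{lem:contours}
For $z\in\gamma_+$ and $w\in\gamma_-$ in $\HH$,
\begin{gather}
\Re\big(f(z)-f(\zeta)\big)\le-\frac{c\,\ell(z)^4}{(n+\ell(z))^3},\qquad
\Re\big(f(w)-f(\zeta)\big)\ge\frac{c\,\ell(w)^4}{(n+\ell(w))^3},\label{eq:descent}\\
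|z-w|\ge c\,(\ell(z)+\ell(w)).\label{eq:transversal}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: signs.} Along an arc $\Re R$ is constant, so $dR=\I\,ds$ with $s=\Im R$. Then
\begin{equation}\label{eq:dX}
dX=\frac{\Im R'}{|R'|^2}\,ds,\qquad\Im R'=Y\Big(1-\frac{\varrho^2}{r^2}\Big).
\end{equation}
As we move away from $\zeta$, the quantity $(r-\varrho)\,dX$ is positive on $\gamma_+$ and negative on $\gamma_-$. So $s$ increases on $\gamma_+$ and decreases on $\gamma_-$. Since $d\Re f=-\Im g\,ds$, the function $\Re f$ varies in the directions claimed in \eqref{eq:descent}. Moreover, Jensen's inequality and Lemma~\ref{lem:zeta}(1) give, for $\xi\in\HH$,
\begin{equation}\label{eq:Img}
\Im g(\xi)=\int\frac{\Im\xi\ \mu(da)}{|a-\xi|^2}\ge\frac{\tau^2\,\Im\xi}{2\kappa(\R)+2\tau|\xi-\zeta|^2}\ge\frac{c\,\Im\xi}{(n+|\xi-\zeta|)^2}.
\end{equation}

\emph{Step 2: lengths.} On a horizontal line in $\HH$, the derivative $\partial_X\Re R=X-2m+\varrho^2X/r^2$ has at most three zeros. On a vertical half-line, $\partial_Y\Re R=-\Im R'$ has at most one. An arc therefore meets these lines at most four times and twice, respectively. It follows that its length inside any disc of radius $\delta$ is at most $12\delta$.

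Suppose that $Y\le\delta$ and that $\xi=X+\I Y$ lies outside the discs of radius $6\delta$ centred at $0$ and $\zeta$. As $\Im[(\xi-\zeta)(\xi-\bar\zeta)]=2Y(X-m)$, we get
\[
|\sin\arg R'(\xi)|\le\frac{2Y|X-m|}{|\xi-\zeta|^2}+\frac Y{|\xi|}\le\frac12.
\]
At such points of an arc, \eqref{eq:dX} gives $|dX|\le\frac12|d\xi|$, and so $|d\xi|\le2|dY|$. The part of an arc where $Y\le\delta$ or $|\xi-\zeta|\le6\delta$ thus has length at most $8\delta+2\cdot72\delta=152\delta$.

Take $v$ on an arc, and put $\ell=\ell(v)$ and $\delta=\ell/304$. On at least half of the length between $\zeta$ and $v$, we have
\[
\Im\xi\ge c\ell\quad\text{and}\quad|R'(\xi)|\ge cM(\ell),\qquad\text{where }M(\ell)=\frac{\ell\,(\ell+\Im\zeta)}{\varrho+\ell}\ge\frac{c\,\ell^2}{n+\ell}.
\]
Together with Step 1, this proves \eqref{eq:descent}. It also shows that $|R(v)-R(\zeta)|\ge c\ell M(\ell)$.

\emph{Step 3: separation.} Let $\ell=\max(\ell(z),\ell(w))$. Since $s$ moves in opposite directions on the two contours, $|R(z)-R(w)|\ge c\ell M(\ell)$.

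Every point $v$ of an arc satisfies $|v|\ge c\varrho$. It also satisfies $\ell(v)\le12\max(\varrho,|v|)$, because $r$ is monotone along the arc. Hence $|v|\ge c_1(\varrho+\ell(v))$ for some constant $c_1>0$. If $|z-w|>c_1\ell/2$, we are done. Otherwise, on the segment $[z,w]$ we have $|\xi|\ge c_1(\varrho+\ell)/2$, $|\xi-\zeta|\le\ell$ and $|\xi-\bar\zeta|\le\ell+2\Im\zeta$. So $|R'|\le CM(\ell)$ on this segment, and $|z-w|\ge c\ell$.
\end{proof}

\subsection{Moving the contours}
\begin{proposition}\label{prop:kernel}
We have $|K(0,\tau;0,\tau)-\Im\zeta/\pi|\le Cn^{3/4}$. If moreover $\Im\zeta\ge\eps n$, then as $N\to\infty$,
\[
n^{k_1-k_2-1}K\Big(k_1,\tau+\frac{s_1}n;k_2,\tau+\frac{s_2}n\Big)=J_{\zeta/n}\big((k_1,s_1),(k_2,s_2)\big)+O(n^{-1/4}),
\]
uniformly in $\la,x,t$ and for bounded $k_1,k_2,s_1,s_2$.
\end{proposition}

\begin{proof}
We treat both assertions together, with $k_i=s_i=0$ in the first. In the second, $N$ is large and the constants may depend on the bounds on $k_i,s_i$. In both cases, the poles of $\Phi q_{k_2}$ lie in $\Omega_+$ and those of $1/(\Phi q_{k_1})$ lie in $\Omega_-$. For large $B$, they lie in the bounded sets $\Omega_\pm^B=\Omega_\pm\cap\{\pm X<B\}$.

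Suppose that $s_1\ge s_2$. In \eqref{eq:K}, enlarge the $z$-circle and replace the $w$-circle by $\partial\Omega_-^B$. Then, for each $w$, replace the $z$-circle by $\partial\Omega_+^B$. The second step produces a residue at $z=w$ exactly when $w\notin\Omega_+$. These points $w$ form a path from $\zeta$ to $\bar\zeta$ through $-B$, contained in $\{|w|\ge\varrho\}$. If $s_1<s_2$, we exchange the roles of $z$ and $w$. In either case,
\begin{multline*}
K=\frac1{2\pi\I}\int_{\bar\zeta}^\zeta\frac{q_{k_2}(w)}{q_{k_1}(w)}\,e^{(s_1-s_2)w/n}\,dw\\
-\frac1{(2\pi\I)^2}\int_{\gamma_+}\!\int_{\gamma_-}e^{f(z)-f(w)}\,\frac{q_{k_2}(z)}{q_{k_1}(w)}\,\frac{e^{(s_1w-s_2z)/n}}{z-w}\,dw\,dz,
\end{multline*}
where the first path passes on the same side of $0$ as in \eqref{eq:J}. We have let $B\to\infty$ in the double integral, which is allowed because the integrand is a rational function times $e^{\tau_1w-\tau_2z}$ with $\tau_1,\tau_2>0$. The singularities at $\zeta$ and $\bar\zeta$ are integrable by \eqref{eq:transversal}.

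In the first assertion the single integral equals $\Im\zeta/\pi$, also when $\zeta$ is real. In the second, we move its path to the circle $|w|=\varrho$ and find $n^{k_2-k_1+1}(J_{\zeta/n}+O(1/n))$.

To bound the double integral it is enough to consider $z,w\in\HH$, since $|z-\bar w|\ge|z-w|$ for such points. In the first assertion, Lemma~\ref{lem:contours} and $\ell+\ell'\ge\sqrt{\ell\ell'}$ give the bound
\[
C\Big(\int_0^\infty\exp\Big(-\frac{c\,\ell^4}{(n+\ell)^3}\Big)\frac{d\ell}{\sqrt\ell}\Big)^2\le Cn^{3/4}.
\]
In the second, $|z|,|w|\ge cn$ on the contours. The additional factors are therefore bounded by $Cn^{k_2-k_1}e^{C(\ell(z)+\ell(w))/n}$. For large $N$, the exponential only changes the constant in the last bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We have $\rho_\la(x,t)=K(0,\tau;0,\tau)/(1-t)$. The theorem follows from Proposition~\ref{prop:kernel} and \eqref{eq:factor}.
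\end{proof}

\section{Local limits around a fixed height}\label{sec:bead}

\begin{proof}[Proof of Theorem~\ref{thm:bead}]
We start with $\Theta_N=T_N$. Suppose that $(x,t)\notin L$. By Theorem~\ref{thm:density} and \eqref{eq:zetaconv}, we have $\rho_{\la_N}=o(n)$ along every sequence of points approaching $(x,t)$. So the expected number of beads in a bounded window tends to $0$.

Suppose that $(x,t)\in L$, and put $\tau_N=-\log(1-t_N)$. By Proposition~\ref{prop:kernel} and \eqref{eq:zetaconv}, the kernel in the coordinate $n(\tau-\tau_N)$ converges locally uniformly, after conjugation, to $J_{U_c}$. The coordinate used in the theorem is asymptotically $1-t$ times this one. This dilation turns $\cB_{U_c}$ into $\cB_{U_c/(1-t)}$.

Now let $M_N$ be the process built from $S_N/N$, and let $\cB$ be the Poissonized limit just found. Write $M+s$ for the vertical translate of a configuration $M$. By \eqref{eq:coupling}, Poissonization moves each point of $M_N$ by at most $\|e_N\|_\infty$, which is tight. Hence $(M_N)$ is tight. Let $M$ be a subsequential limit.

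The points of a bounded window are all moved by $e_N(t_N)+o(1)$ in probability. The variable $e_N(t_N)$ is independent of $M_N$, and converges to a centred Gaussian variable $\mathcal N$ of variance $t(1-t)$. Therefore $M+\mathcal N$, with $\mathcal N$ independent of $M$, has the law of $\cB$.

Let $F$ be a bounded continuous function of a configuration, and put $\chi(s)=\E F(M+s)-\E F(\cB)$. As $\cB$ is translation invariant, $\E\chi(s+\mathcal N)=0$ for all $s$. The Fourier transform of a Gaussian density does not vanish, so by Wiener's theorem its translates span a dense subspace of $L^1(\R)$. Since $\chi$ is bounded and continuous, it is identically zero. Thus $M$ has the law of $\cB$.
\end{proof}

\section{The height function and the continuity criterion}\label{sec:surface}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Take $\Theta_N=T_N$, fix $x$, and write $H(s)=H_N(\lfloor nx\rfloor,s)$. For $B>0$, let
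\[
d_N(s)=\E\Big|\frac{H(s+B/n)-H(s)}B-\frac{\alpha(x,s)}\pi\Big|.
\]
By Theorem~\ref{thm:density}, $d_N$ is bounded on compact subsets of $(0,1)$, uniformly for large $N$, and tends to $0$ at frozen points. At liquid points, the mean and variance of $H(s+B/n)-H(s)$ converge to those for the sine process, whose variance is at most its mean. So $\limsup_Nd_N(s)\le\sqrt{\alpha(x,s)/(\pi B)}$ in all cases.

For $0<\eps<t<1$, the integral $\int_\eps^tB^{-1}(H(s+B/n)-H(s))\,ds$ differs from $(H(t)-H(\eps))/n$ by $O(B/n)$ in $L^1$. Letting $N\to\infty$ and then $B\to\infty$, we obtain
\[
\frac{H(t)-H(\eps)}n\longrightarrow\frac1\pi\int_\eps^t\alpha(x,s)\,ds\qquad\text{in }L^1.
\]
If $k$ beads of one thread lie in an interval, so do the $k^2$ entries of the square which has these boxes as its diagonal. Hence $\E H(\eps)$ and $\E[H(1)-H(1-\eps)]$ are at most $n\sqrt\eps$. Letting $\eps\to0$ gives the convergence at each point of $\R\times[0,1]$.

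The function $H_N$ is monotone in $t$ and $1$-Lipschitz in $x$, and $H_N(\lfloor nx\rfloor,1)/n=O(1/|x|)$. The limit is continuous in $t$. So the convergence is uniform, and $H^\infty$ is uniformly continuous. The result for $S_N/N$ follows, because $\max|T_N-S_N/N|\to0$ in probability.
\end{proof}

In particular, $H^\infty(x,1)=\frac12(\omega(x)-|x|)$.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For fixed $x$, write $\zeta(\tau)=U_c(x,1-e^{-\tau})$, and call $\tau>0$ \emph{liquid} if $\zeta(\tau)\notin\R$. A \emph{gap} at $x$ is a non-empty open interval of non-liquid values such that there are liquid values both below and above it.

A gap is the same thing as an interval on which $H^\infty(x,\cdot)$ is constant, with a value strictly between $0$ and $H^\infty(x,1)$. It produces a jump of $T^\infty(x,\cdot)$. If there is no gap at any $x$, then $T^\infty(x,y)$ is the only solution $t$ of $H^\infty(x,t)=\frac12(y-|x|)$, and it is continuous because $H^\infty$ is. So we must show that a gap exists if and only if condition (2) fails.

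\emph{Step 1: real values of $\zeta$.} The function $\zeta$ is continuous, and Lemma~\ref{lem:zeta} has the following consequences.
\begin{enumerate}
\item[(a)] Let $u>0$, and suppose that $\nu_x=0$ almost everywhere near $u$. Then $\zeta(\tau)=u$ if and only if $\theta_x(u)=\tau$ and $\theta_x'(u)\le0$. Indeed, the inequality in \eqref{eq:zeta} says that $\Psi'(u)\le0$.
\item[(b)] If $\zeta(\tau)=0$, then $\zeta=0$ on $[\tau,\infty)$. Each non-zero value is taken at most once.
\item[(c)] If $\zeta$ takes every value in an open interval of $(0,\infty)$, then $\nu_x=0$ almost everywhere on this interval. Indeed, the integral in \eqref{eq:zeta} diverges at a Lebesgue point $u>0$ with $\nu_x(u)>0$.
\item[(d)] $\zeta(\tau)\to0$ as $\tau\to\infty$. If $\nu_x\ne0$, then $|\zeta(\tau)|\to\infty$ as $\tau\to0$.
\end{enumerate}

Let $(c,d)$ be a bounded facet of slope $+1$. For $0<u<d-c$, we have $\theta_c(u)>0$, and
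\[
\theta_c'(u)=\int_{d-c}^\infty\frac{\nu_c(a)}{(a-u)^2}\,da-\int_{-\infty}^0\frac{\nu_c(a)}{(a-u)^2}\,da
\]
increases with $u$, with limit $\frac12(I_+(c)-I_-(c))$ at $0$. For $x<c<v<d$, \eqref{eq:Gtheta} gives
\begin{equation}\label{eq:shift}
\theta_x(v-x)=\theta_c(v-c)+\log\frac{v-c}{v-x},\qquad
\theta_x'(v-x)=\theta_c'(v-c)+\frac1{v-c}-\frac1{v-x}.
\end{equation}

\emph{Step 2: failure of (2) gives a gap.} By reflection, we may assume that $I_+(c)<I_-(c)$ for a bounded facet $(c,d)$ of slope $+1$. Choose $v\in(c,d)$ with $\theta_c'(v-c)<0$. By \eqref{eq:shift}, for $x<c$ close to $c$, the point $u_0=v-x$ satisfies $\tau_0:=\theta_x(u_0)>0$ and $\theta_x'(u_0)<0$. By (a), a neighbourhood of $\tau_0$ is non-liquid, and $\zeta(\tau_0)=u_0$.

The facet is maximal, so $\nu_x$ has positive mass in both $(0,u_0)$ and $(u_0,\infty)$. If no $\tau>\tau_0$ were liquid, $\zeta$ would cover $(0,u_0)$ by (d). If no $\tau<\tau_0$ were liquid, it would cover $(u_0,\infty)$ by (b) and (d). Both are excluded by (c), so there is a gap.

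\emph{Step 3: a gap makes (2) fail.} By (b), $\zeta$ is non-zero and injective on a gap at $x$. By reflection, we may assume that it is positive there. By (c), the values of $x+\zeta$ on the gap lie in a facet $(c,d)$ of slope $+1$. Pick $\tau_0$ in the gap and put $u_0=\zeta(\tau_0)$, so that $\theta_x'(u_0)\le0$.

Suppose that $c\le x$. Then $\theta_x'$ is non-decreasing on $(0,u_0]$, and hence non-positive there. By (a), $\zeta(\theta_x(u))=u$ on this interval, so $[\tau_0,\theta_x(0+))$ is non-liquid. If $\theta_x(0+)$ is finite, then $\zeta$ vanishes at this value by continuity, and beyond it by (b). So no $\tau>\tau_0$ is liquid, a contradiction. Thus $x<c$.

Suppose that $d=\infty$. Then
\[
u^2\theta_x'(u)=\int_{-\infty}^{c-x}\sgn(a)\,\nu_x(a)\Big(\frac u{u-a}\Big)^2da
\]
is non-increasing on $[u_0,\infty)$, so $\theta_x'\le0$ there. Since $\theta_x(\infty)=0$, (a) shows that no $\tau<\tau_0$ is liquid, again a contradiction.

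The facet is therefore bounded, and \eqref{eq:shift} with $v=x+u_0$ gives $\theta_c'(v-c)<0$. It follows that $I_+(c)<I_-(c)$.
\end{proof}

\section{Local limits around a fixed box}\label{sec:box}

We work under the assumptions of Theorem~\ref{thm:box}. Put $t=T^\infty(x,y)$ and $\alpha=\Im Z$, and let
\[
X_k=nT_N\big(\Box_N+(k,k)\big),\qquad m_N=\E X_0,\qquad\sigma_N^2=\operatorname{Var}X_0.
\]
The function $H^\infty(x,\cdot)$ is strictly increasing near $t$. So Theorem~\ref{thm:height} gives $T_N(\Box_N+v)\to t$ in probability for each $v\in\Z^2$. In particular, $m_N/n\to t$ and $\sigma_N=o(n)$. Since $D$ is open, every lattice point at distance $o(n)$ from $\Box_N$ belongs to $\la_N$ for large $N$.

\subsection{Averages along the diagonal}
Let $W=\{-r,\dots,r\}^2$, and let $F:\R^W\to[0,1]$ be continuous. For a box $\Box$ with $\Box+W\subset\la_N$, put
\[
F_N(\Box)=F\Big(\big(nT_N(\Box+v)-nT_N(\Box)\big)_{v\in W}\Big),
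\]
and put $F_N(\Box)=0$ for the other boxes. For an interval $I$, let $\Sigma_N(I)$ be the sum of $F_N(\Box)$ over the boxes $\Box$ on the diagonal of $\Box_N$ with $nT_N(\Box)\in I$.

\begin{lemma}\label{lem:average}
Let $I_N$ be deterministic intervals whose endpoints, divided by $n$, tend to $t$.
\begin{enumerate}
\item If $|I_N|=B$ is fixed, then $\E\Sigma_N(I_N)\to\frac{B\alpha}\pi\,\E F(\cT_Z)$.
\item If $|I_N|\to\infty$, then $\Sigma_N(I_N)/|I_N|\to\frac\alpha\pi\,\E F(\cT_Z)$ in $L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbours of a box can be read from the beads by the rule defining $\nabla_b$. For instance, $\Box+(0,1)$ belongs to $\la_N$ if and only if the next thread to the right has a higher bead, and it then corresponds to the lowest such bead. So, when $|I_N|=B$, the sum $\Sigma_N(I_N)$ is a fixed function of the local bead configuration. This function is continuous at almost every configuration of $\cB_Z$.

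By Theorem~\ref{thm:bead}, $\Sigma_N(I_N)$ converges in distribution to $\Sigma(B):=\sum F(\nabla_b)$, where $b$ runs over the beads of $\cB_Z$ in $\{0\}\times[0,B]$. Its second moment is bounded, by the convergence of the kernels. This proves (1).

For (2), cut $I_N$ into intervals of length $B$ and a remainder, whose contribution has bounded mean. The convergence above holds along arbitrary sequences of positions, and hence uniformly over the pieces. The upper limit of the $L^1$ error is therefore at most $\E|\Sigma(B)/B-\frac\alpha\pi\E F(\cT_Z)|$. This tends to $0$ as $B\to\infty$, by Lemma~\ref{lem:beadfacts} and the ergodic theorem.
\end{proof}

\subsection{Comparing two windows}
We use the four functions theorem \cite{AD}, in the form of \cite[Theorem 2.1]{KR}. It applies to a finite product of real intervals with a $\sigma$-finite product measure. If non-negative measurable functions satisfy $f_1(u)f_2(u')\le f_3(u\wedge u')f_4(u\vee u')$ for all $u,u'$, then $\int f_1\int f_2\le\int f_3\int f_4$. Its use to pass such inequalities to marginals is also taken from \cite{KR}.

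\begin{lemma}\label{lem:compare}
Let $k\ge0$, and suppose that $\la_N$ contains $\Box_N+W$ and $\Box_N+(k,k)+W$. Let $Y,Y'\in\R^W$ be the restrictions of $nT_N$ to these two windows. Then the total variation distance between their laws satisfies
\[
d_{\mathrm{TV}}(Y,Y')\le\sup_{a\in\R}\PP(X_{-r}\le a\le X_{k+r}).
\]
\end{lemma}

\begin{proof}
Let $\cO$ be the set of coordinatewise non-decreasing maps $\Z^2\to[0,n]$ that equal $0$ outside $\Z_{\ge1}^2$, take values in $(0,n)$ on $\la_N$, and equal $n$ elsewhere. Let $\cO'=\{u(\cdot+(k,k)):u\in\cO\}$. If $u\in\cO$ and $u'\in\cO'$, then $u\wedge u'\in\cO$ and $u\vee u'\in\cO'$.

Give each coordinate in $\la_N\cup(\la_N-(k,k))$ the measure $\mathrm{Leb}+\delta_0+\delta_n$ on $[0,n]$. Integrate the indicators of $\cO$ and $\cO'$ over those of these coordinates which lie outside $\Box_N+W$. Up to the same constant, we obtain densities $p$ and $p'$ of $Y$ and $Y'$. The four functions theorem gives $p(\xi)p'(\eta)\le p(\xi\wedge\eta)p'(\xi\vee\eta)$. In particular,
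\[
p(\xi)p'(\eta)\le p(\eta)p'(\xi)\qquad\text{whenever }\eta\le\xi.
\]

So if $p(\xi)>p'(\xi)$ and $p'(\eta)>p(\eta)$, then $\eta\le\xi$ is impossible, and hence $\max\eta>\min\xi$. We may assume that the two laws differ. Let $a$ be the supremum of $\min\xi$ over the set $\{p>p'\}$. Then $\{p'>p\}\subset\{\max\ge a\}$, while $p'\ge p$ on $\{\min>a\}$. Therefore
\[
d_{\mathrm{TV}}(Y,Y')\le\int_{\{p'>p\}\cup\{\min>a\}}(p'-p)\le\PP(\max Y'\ge a)-\PP(\min Y>a).
\]
It remains to note that $\min Y=X_{-r}\le X_{k+r}=\max Y'$.
\end{proof}

\subsection{Delocalization}
The next proof follows Pfister's version of the Mermin--Wagner argument \cite{Pfi}. Hard constraints, such as those of a tableau, usually call for a more elaborate construction \cite{MP}. Here it is enough to integrate out every second entry.

\begin{lemma}\label{lem:deloc}
We have $\sigma_N\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there is a $B>0$ such that, along a subsequence,
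\begin{equation}\label{eq:localized}
\PP(|X_0-m_N|\le B)\ge0.9.
\end{equation}
For an array $Y$ and $v\in\Z^2$, the room available for the entry at $v$ is
\[
\Delta_v(Y)=\min\{Y_{v+(1,0)},Y_{v+(0,1)}\}-\max\{Y_{v-(1,0)},Y_{v-(0,1)}\}.
\]
Call $v$ a \emph{$\delta$-tie} if the two entries in the minimum, or the two in the maximum, differ by at most $\delta$. For strictly increasing $Y$, put
\[
\epsilon_v(Y,\delta)=\min\Big(1,\ \frac{\delta^2}{\Delta_v(Y)^2}+\frac{2\delta}{\Delta_v(Y)}\,\mathbf 1_{\{v\text{ is a }\delta\text{-tie}\}}\Big).
\]
If $\varphi:\Z^2\to\R$ has oscillation at most $\delta$ on the four neighbours of $v$, then
\begin{equation}\label{eq:room}
\Delta_v(Y+\varphi)_+\,\Delta_v(Y-\varphi)_+\ge\Delta_v(Y)^2\,\big(1-\epsilon_v(Y,\delta)\big).
\end{equation}
Indeed, without a tie we have $\Delta_v(Y\pm\varphi)=\Delta_v(Y)\pm e$ with $|e|\le\delta$. With a tie, both are at least $\Delta_v(Y)-\delta$.

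\emph{Step 1: the cost at one site.} We claim that, for $0<\delta\le\frac12$,
\begin{equation}\label{eq:cost}
\E\,\epsilon_v(\cT_Z,\delta)\le C\delta^2\log(1/\delta),
\end{equation}
where $C$ depends only on $Z$. By Lemma~\ref{lem:beadfacts} we may take $v=(0,0)$. Under the Palm measure, pairs of distinct beads on the threads $\pm1$ have bounded intensity, since the three-point function of $\cB_Z$ is bounded. Now $\Delta_v=a+b$, where $-a<0<b$ are the heights of such a pair. Hence
\[
\E\min\Big(1,\frac{\delta^2}{\Delta_v^2}\Big)\le\delta^2+C\int_0^1\!\!\int_0^1\min\Big(1,\frac{\delta^2}{(a+b)^2}\Big)\,da\,db\le C\delta^2\log\frac1\delta.
\]
A tie between the two upper neighbours gives a pair with heights $0<b\le b'\le b+\delta$, and $\Delta_v\ge b$. Its contribution is at most
\[
2\delta^2+C\delta\int_0^{1/\delta}\min\Big(1,\frac{2\delta}b\Big)\,db\le C\delta^2\log\frac1\delta.
\]
The lower neighbours are treated in the same way, and \eqref{eq:cost} follows.

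\emph{Step 2: a cheap deformation.} The function $\psi(s)=1/(s\log s\log\log s)$ is not integrable at infinity. Given a large $s_0$, choose $s_1$ with $\int_{s_0}^{s_1}\psi=3B$, and put
\[
\varphi(v)=\int_{|v|}^\infty\psi(s)\,\mathbf 1_{[s_0,s_1]}(s)\,ds.
\]
Then $\varphi$ has finite support and $\varphi(0,0)=3B$. Its oscillation $\delta_v$ on the neighbours of $v$ vanishes for $|v|<s_0-1$, and is at most $2\psi(|v|-1)$ otherwise. Therefore
\[
\sum_v\delta_v^2\log\frac1{\delta_v}\le C\int_{s_0/2}^\infty\frac{ds}{s\log s\,(\log\log s)^2},
\]
which tends to $0$ as $s_0\to\infty$.

Choose $r>s_1+2$, and let $Y_v=nT_N(\Box_N+v)$. Let $O$ be the set of $v\in\{-r+1,\dots,r-1\}^2$ whose coordinates have an odd sum. Call an array \emph{bad} if $\sum_{v\in O}\epsilon_v(\cdot,\delta_v)\ge\frac12$. Among strictly increasing arrays this is a closed condition, and it involves only differences of entries in $W$. Apply Lemma~\ref{lem:average}(1) to continuous functions that decrease to its indicator. We get
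\[
\limsup_N\ \PP\big(Y\text{ is bad},\ |X_0-m_N|\le B\big)\le\frac{2B\alpha}\pi\,\PP(\cT_Z\text{ is bad}).
\]
By \eqref{eq:cost} and Markov's inequality, the right side is less than $0.1$ if $s_0$ is large. Fix such an $s_0$. For large $N$ in the subsequence, the event $\mathcal E$ that $Y$ is not bad and $|X_0-m_N|\le B$ then has probability at least $0.8$.

\emph{Step 3: conclusion.} Integrate out the entries $Y_v$ with $v\in O$. The density $p$ of the remaining entries is $\prod_{v\in O}\Delta_v(Y)_+$ times a factor which does not involve the entries in the support of $\varphi$. The event $\mathcal E$ depends only on the remaining entries. On $\mathcal E$, \eqref{eq:room} gives $p(Y+\varphi)\,p(Y-\varphi)\ge\frac12p(Y)^2$, and so $p(Y+\varphi)+p(Y-\varphi)\ge p(Y)$. Integrating over $\mathcal E$, we find
\[
\PP(|X_0-m_N-3B|\le B)+\PP(|X_0-m_N+3B|\le B)\ge0.8.
\]
This contradicts \eqref{eq:localized}, because the three events are disjoint.
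\end{proof}

\subsection{Convergence to the Palm tableau}
\begin{proof}[Proof of Theorem~\ref{thm:box}]
Fix $W$ and $F$ as above. Let $\delta>0$ and $k_N=\lfloor\delta\sigma_N\rfloor$. Then $k_N\to\infty$ by Lemma~\ref{lem:deloc}, and $k_N=o(n)$.

For each $B>0$ and $u\in[-B,B]$, Lemma~\ref{lem:average}(2) shows that
\[
\frac1{\sigma_N}\,\Sigma_N\big([m_N-B\sigma_N,\ m_N+u\sigma_N]\big)\longrightarrow(u+B)\,\frac\alpha\pi\,\E F(\cT_Z)
\]
in probability. Both sides are monotone in $u$, so the convergence is uniform on $[-B,B]$, and we may evaluate it at random values of $u$. The variable $(X_0-m_N)/\sigma_N$ is tight. We use the convergence first for the constant function $1$, which counts boxes, and then for $F$. As $B$ is arbitrary, we obtain
\begin{equation}\label{eq:LLN}
\frac{X_{k_N+r}-X_{-r}}{\sigma_N}\longrightarrow\frac{\pi\delta}\alpha,\qquad
\frac1{k_N}\sum_{k=1}^{k_N}F_N\big(\Box_N+(k,k)\big)\longrightarrow\E F(\cT_Z),
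\end{equation}
both in probability.

The variable $X_0$ is a coordinate of a uniform point in a convex polytope, so its density is log-concave. A log-concave density on $\R$ with variance $\sigma^2$ is bounded by $1/\sigma$ \cite[Lemma 5.5]{LV}. By Lemma~\ref{lem:compare} and the first limit in \eqref{eq:LLN}, uniformly for $1\le k\le k_N$,
\[
\big|\E F_N\big(\Box_N+(k,k)\big)-\E F_N(\Box_N)\big|\le o(1)+\sup_a\PP\Big(|X_0-a|\le\frac{2\pi\delta}\alpha\,\sigma_N\Big)\le o(1)+\frac{4\pi\delta}\alpha.
\]
Average over $k$ and use the second limit in \eqref{eq:LLN}. This gives
\[
\limsup_N\big|\E F_N(\Box_N)-\E F(\cT_Z)\big|\le\frac{4\pi\delta}\alpha.
\]
Letting $\delta\to0$ proves the theorem for $T_N$.

By \eqref{eq:coupling}, the two arrays in the theorem differ at $v$ by
\[
e_N\big(S_N(\Box_N+v)/N\big)-e_N\big(S_N(\Box_N)/N\big).
\]
Both arguments tend to $t$ in probability, and $e_N$ converges to a continuous process. So this difference tends to $0$ in probability, and the theorem holds for $S_N$ as well.
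\end{proof}

\end{document}
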